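\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[Non-existence of blowup profiles: a short proof]{A short proof of the
non-existence of some approximately self-similar singularities for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bedrossian, Gualdani and
Snelson excluding approximate Type I self-similar blow-up for the Landau equation
with very soft and Coulomb potentials. Conservation of mass shows that a non-zero
profile would concentrate on a null set in finite time, and one differential
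inequality shows that this cannot happen. No energy or entropy identity is used,
and the higher moment assumptions of the original theorem are not needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns non-negative solutions $f(t,x,v)$, $x,v\in\R^3$, of the Landau equation
\begin{equation}\label{e:landau}
\partial_t f+v\cdot\nabla_x f=Q(f,f):=\tr(\bar a^fD_v^2f)+\bar c^ff .
\end{equation}
Here $\gamma\in[-3,-2]$, and the coefficients are the velocity convolutions
\begin{equation}\label{e:coeffs}
\bar a^f=a_\gamma\big(|z|^{\gamma+2}\Pi(z)\big)*f,\qquad
\bar c^f=\begin{cases}c_\gamma|z|^\gamma*f,&\gamma>-3,\\ f,&\gamma=-3,\end{cases}
\end{equation}
where $\Pi(z)$ is the orthogonal projection onto $z^\perp$. The positive constants
have their usual normalization, $c_\gamma=2(\gamma+3)a_\gamma$ and $a_{-3}=1/(8\pi)$.
It puts $Q$ in divergence form:
\begin{equation}\label{e:div}
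\partial_{v_i}\partial_{v_j}\bar a^f_{ij}=-\bar c^f .
\end{equation}

Whether smooth solutions of \eqref{e:landau} can break down is an open question.
They do not when the data are close to a Maxwellian \cite{Guo}, nor, by the theorem
of Guillen and Silvestre \cite{GS}, in the spatially homogeneous case. Singularities
have been constructed for a slightly perturbed homogeneous equation \cite{Chen}, and
for the inhomogeneous equation with very hard potentials $\gamma>\sqrt3$
\cite{BCGJVY}. For soft potentials, the continuation criteria of Golding, Henderson
and Silvestre \cite{GH,GHS} largely exclude singularities lifted from the compressible
Euler equations. In the Coulomb case they exclude self-similar rates slower than the
Type I rate, which is the one dictated by scaling.

The Type I rate itself was studied by Bedrossian, Gualdani and Snelson \cite{BGS}.
With the blow-up time placed at $t=0$, they consider solutions
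\begin{equation}\label{e:ansatz}
f=\phi+G,\qquad
G(t,x,v)=\frac1{(-t)^{\kappa}}\,g\left(\frac{x}{(-t)^{1+\theta}},\frac{v}{(-t)^{\theta}}\right),
\qquad\kappa=1+\theta(3+\gamma).
\end{equation}
Our purpose is to give a simpler proof of their main result, which we first state informally.

\medskip
\noindent\textbf{Summary of the main theorem.} \emph{Let $-1<\theta<1/2$. Suppose that
$f\geq0$ solves \eqref{e:landau} and has the form \eqref{e:ansatz}, that $\phi$ is
negligible at the self-similar scale, and that $g(y,w)=q(w)+h(y,w)$ with $q$ and
$(1+|w|)h$ integrable. Then $g\equiv0$.}
\medskip

The proof in \cite{BGS} expands the equation around $G$ and estimates the error terms
one at a time. It then treats three cases for $\theta$. In each case $q$ and $h$ are
removed by separate limiting arguments, based on a truncated mass or energy identity.

The argument here has three steps. Rescaling shows that $G$ is itself a solution,
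with no expansion. A single test function then gives
\begin{equation}\label{e:mass}
\alpha\int q\dd w=0,\qquad \mu\iint h\dd w\dd y=0,
\end{equation}
where
\begin{equation}\label{e:exponents}
\alpha:=\kappa-3\theta=1+\gamma\theta,\qquad
\mu:=3(1+\theta)-\alpha=2+(3-\gamma)\theta .
\end{equation}
This already proves the theorem unless $\theta=1/|\gamma|$ or $\theta=-2/(3-\gamma)$.
At these two values, a non-zero $G$ would keep a locally bounded mass while
concentrating on $\{v=0\}$ or on $\{x=0\}$. Lemma \ref{l:extinction} excludes both at
once: a non-zero solution with locally bounded mass cannot tend to zero in measure.

The reduction to a profile equation and the use of mass conservation come from
\cite{BGS}. Passing to a limit of rescaled solutions is standard; see
\cite{GigaKohn,Chae}. The new ingredient is Lemma \ref{l:extinction}, and the tools
in its proof are classical. We renormalize in the sense of DiPerna and Lions
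\cite{DL}, as was done for the Landau equation by Lions \cite{Lions} and Villani
\cite{Villani}. The resulting gradient bound is a variant of Moser's logarithmic
estimate \cite{Moser}, and we combine it with De Giorgi's observation that an $H^1$
function cannot jump \cite{DG}. The closest earlier statement known to us is the
mass-spreading theorem of Henderson, Snelson and Tarfulea \cite{HST}. It gives
quantitative lower bounds, but requires upper bounds on the solution that $G$ does not
satisfy as $t\to0$. None of these results is invoked in the proofs.

\begin{remark}
In the May 2021 arXiv version of \cite{BGS}, whose numbering we follow, the
zeroth-order coefficient in the profile equation \eqref{e:profile} is written as $1$
instead of $\kappa$. The two agree for $\gamma=-3$, where the exceptional values of
$\theta$ are $\pm1/3$, as stated there. For $\gamma>-3$ the exceptional values are
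different, and the theorem assumes no higher moments at them. The proof below covers
these values too.
\end{remark}

\section{Main results on the Landau equation}\label{s:main}

We make three assumptions. First, $f$ is a non-negative smooth solution of
\eqref{e:landau} on $(-T,0)\times\R^3\times\R^3$, written in the form \eqref{e:ansatz}.

Second, the profile satisfies
\begin{equation}\label{e:g}
g\in C^\infty(\R^6),\qquad
D_w^jg\in L^\infty_{y,\mathrm{loc}}(L^1_w\cap L^\infty_w)\quad\text{for }0\leq j\leq2 .
\end{equation}
By continuity and Fatou's lemma, these bounds hold for every $y$.

Third, $\phi$ satisfies the smallness condition of \cite{BGS}. For each
$p\in[1,\infty]$ with $\kappa-3\theta/p\geq0$, each $R>0$, and all $i,\ell\in\{0,1\}$,
$j\in\{0,1,2\}$,
\begin{equation}\label{e:phi}
\lim_{t\to0}\,(-t)^{\kappa-\frac{3\theta}p+i+(1+\theta)\ell+\theta j}
\sup_{|y|\leq R}\norm{(\partial_t^iD_v^jD_x^\ell\phi)(t,(-t)^{1+\theta}y,\cdot)}_{L^p_v}=0 .
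\end{equation}
Since $\kappa>0$ for $\theta>-1$, the exponent $p=\infty$ is always included.

\begin{theorem}\label{t:landau}
Let $\gamma\in[-3,-2]$ and $-1<\theta<1/2$. Let $f\geq0$ be a smooth solution of
\eqref{e:landau} of the form \eqref{e:ansatz}, where $g$ satisfies \eqref{e:g} and
$\phi$ satisfies \eqref{e:phi}. Assume that
\begin{equation}\label{e:qh}
g(y,w)=q(w)+h(y,w),\qquad q\in L^1(\R^3),\qquad(1+|w|)h\in L^1(\R^6).
\end{equation}
Then $g\equiv0$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.2]{BGS}, which has the following further hypotheses:
local bounds on the mass and energy of $f$; smoothness of $f$ up to $t=0$ away from
$x=0$; bounds on $y$-derivatives of $g$; the condition $|y|h\in L^1$; and, for
$\theta=\pm1/3$, the conditions $(|y||w|^2+|w|^3)h\in L^1$ and $|w|^2q\in L^1$.
\end{remark}

The same argument gives the homogeneous result \cite[Theorem 2.5]{BGS}, with no moment
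condition at $\theta=1/3$.

\begin{theorem}\label{t:hom}
Let $\gamma\in[-3,-2)$ and $1/|\gamma|\leq\theta<1/2$. Let
$f(t,v)=\phi(t,v)+(-t)^{-\kappa}g(v/(-t)^\theta)$ be a non-negative smooth solution of
$\partial_tf=Q(f,f)$, where $\phi$ satisfies \eqref{e:phi} and
$g\in C^\infty(\R^3)\cap L^1(\R^3)$. Then $g\equiv0$.
\end{theorem}

Both theorems are proved in Section \ref{s:proof}. The extensions in \cite{BGS} to the
Vlasov--Poisson--Landau and Boltzmann equations are not considered here.

\subsection{Notation}
Limits $t\to0$ are taken from below, and repeated indices are summed. The ball of
radius $R$ about the origin of $\R^3$ is $B_R$. We fix a radial function
$\chi\in C_c^\infty(\R^3)$ with $0\leq\chi\leq1$, $\chi=1$ on $B_1$ and
$\{\chi>0\}=B_2$, and we set $\chi_R=\chi(\cdot/R)$.

\section{Proof of Theorem \ref{t:landau}}\label{s:proof}

\subsection{Preliminary lemmas}

The first lemma collects standard facts about the convolutions \eqref{e:coeffs}.

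\begin{lemma}\label{l:coeffs}
Let $k$ be a function of $v\in\R^3$.
\begin{enumerate}
\item[(a)] If $p=1$ or $1<p<3/(5+\gamma)$, then
$\norm{\bar a^k}_{L^\infty}+\norm{\bar c^k}_{L^\infty}\leq C(\norm k_{L^p}+\norm k_{L^\infty})$.
\item[(b)] If $k\in C^\infty\cap L^1$, then $\bar a^k$ is smooth and
$\norm{\bar a^k}_{W^{1,1}(B_R)}+\norm{\bar c^k}_{L^1(B_R)}\leq C_R\norm k_{L^1}$.
\item[(c)] If $k\in W^{2,1}\cap W^{2,\infty}$, then $\int Q(k,k)\dd v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split each kernel using $\chi$ and $1-\chi$. For $\bar a^k$, $\nabla\bar a^k$ and
$\bar c^k$, the inner part is a finite measure with compact support. The outer part is
smooth, has bounded derivatives, and is $O(|z|^{\gamma+2})$. It is therefore bounded,
and lies in $L^{p'}$ for $p$ as in (a). Young's inequality gives (a) and (b).

For (c), applying (a) to the derivatives of $k$ gives $\bar a^k\in W^{2,\infty}$. Two
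integrations by parts and \eqref{e:div} then give
$\int\bar a^k_{ij}\partial_i\partial_jk=-\int\bar c^kk$.
\end{proof}

The second lemma says that a solution cannot become extinct. It does not involve
self-similarity.

\begin{lemma}\label{l:extinction}
Let $G\geq0$ be a smooth solution of \eqref{e:landau} on $[-1,0)\times\R^6$ with
$G(t,x,\cdot)\in L^1$ for all $(t,x)$. Assume that
\begin{enumerate}
\item[(i)] $G\in L^1((-1,0)\times B_R\times\R^3)$ for every $R>0$;
\item[(ii)] $G(t)\to0$ in measure on bounded subsets of $\R^6$ as $t\to0$.
\end{enumerate}
Then $G(-1)\equiv0$.
\end{lemma}

\begin{proof}
Write $\bar a=\bar a^G$ and $\bar c=\bar c^G$. Let $u_n=\beta_n(G)$, where
$\beta_n(s)=ns/(1+ns)$. Then $0\leq u_n\leq1$, and $u_n$ converges pointwise to the
indicator function $\omega$ of $\{G>0\}$. Since $\beta_n'\bar cG\geq0$ and
$-\beta_n''\geq2(\beta_n')^2$, the chain rule gives
\begin{equation}\label{e:renorm}
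(\partial_t+v\cdot\nabla_x)u_n\geq\tr(\bar aD_v^2u_n)+2\,\bar a\nabla_vu_n\cdot\nabla_vu_n .
\end{equation}
Fix $R>0$ and set
\[
\psi(x,v)=\chi_R(x)\chi_R(v),\qquad
E=v\cdot\nabla_x\psi+\partial_{v_i}\partial_{v_j}(\psi\,\bar a_{ij}),\qquad
\Omega=(-1,0)\times\R^6 .
\]
By \eqref{e:div}, Lemma \ref{l:coeffs}(b) and (i), we have $E\in L^1(\Omega)$. Since
$\psi$ is even and compactly supported in $v$, we also have
\begin{equation}\label{e:mean}
\int E(t,x,v)\dd v=0\qquad\text{for all }(t,x).
\end{equation}
Multiply \eqref{e:renorm} by $\psi$, integrate by parts over $(-1,s)\times\R^6$, and
let $s\to0$. The boundary term $\iint\psi\,u_n(s)$ tends to zero by (ii), because
$u_n\leq\min(1,nG)$. We obtain
\begin{equation}\label{e:key}
\iint\psi\,u_n(-1)\dd v\dd x+2\int_\Omega\psi\,\bar a\nabla_vu_n\cdot\nabla_vu_n
\leq-\int_\Omega u_nE\leq\norm E_{L^1(\Omega)} .
\end{equation}

We claim that, for almost every $(t,x)\in(-1,0)\times B_{2R}$, the function
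$\omega(t,x,\cdot)$ is a.e.\ constant on $B_{2R}$. By \eqref{e:key} and Fatou's lemma,
it is enough to consider points $(t,x)$ at which
\[
\liminf_{n\to\infty}\int\psi\,\bar a\nabla_vu_n\cdot\nabla_vu_n\dd v<\infty .
\]
If $G(t,x,\cdot)\equiv0$, the claim is clear. Otherwise $\bar a(t,x,v)$ is continuous
in $v$ and positive definite, because for $\xi\neq0$ the vector $\Pi(z)\xi$ vanishes
only when $z$ is parallel to $\xi$. For each $r<2R$, a subsequence of $u_n(t,x,\cdot)$
is then bounded in $H^1(B_r)$, so $\omega(t,x,\cdot)\in H^1(B_r)$. Differentiating
$\omega^2=\omega$ gives $(2\omega-1)\nabla_v\omega=0$. Hence $\nabla_v\omega=0$, which
proves the claim.

As $E$ is supported where $|x|,|v|\leq2R$, the claim and \eqref{e:mean} imply
$\int_\Omega\omega E=0$. Discard the gradient term in \eqref{e:key} and let
$n\to\infty$. By dominated convergence,
\[
\iint\psi\,\omega(-1)\dd v\dd x\leq-\int_\Omega\omega E=0 .
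\]
Thus $G(-1)$ vanishes on $B_{2R}\times B_{2R}$, and $R$ was arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{t:landau}}

\emph{Step 1: $G$ is a non-negative solution.} For $\lambda>0$, the rescaling
\[
F_\lambda(t,x,v)=\lambda^\kappa F(\lambda t,\lambda^{1+\theta}x,\lambda^\theta v)
\]
preserves \eqref{e:landau} and fixes $G$. Hence $f_\lambda=G+\phi_\lambda$ is a
non-negative solution. Condition \eqref{e:phi} says precisely that, for the stated
values of $p,i,j,\ell$,
\[
\sup_{|x|\leq R}\norm{\partial_t^iD_v^jD_x^\ell\phi_\lambda(-1,x,\cdot)}_{L^p_v}\to0
\qquad\text{as }\lambda\to0 .
\]
We may use $p=\infty$. We may also use an exponent allowed in Lemma
\ref{l:coeffs}(a). Indeed, $\kappa-3\theta/p_0=1-2\theta>0$ for $p_0=3/(5+\gamma)$, so
we can take $p$ slightly below $p_0$ if $\gamma<-2$, and $p=p_0=1$ if $\gamma=-2$.

It follows that, at $t=-1$, the function $\phi_\lambda$, its derivatives appearing in
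\eqref{e:landau}, and the coefficients $\bar a^{\phi_\lambda}$, $\bar c^{\phi_\lambda}$
all tend to zero pointwise. So $G$ is non-negative and satisfies \eqref{e:landau} at
$t=-1$. By scale invariance, the same is true for all $t<0$. At $t=-1$ the equation reads
\begin{equation}\label{e:profile}
\kappa g+V\cdot\nabla_yg+\theta\,w\cdot\nabla_wg=Q(g,g),\qquad V:=(1+\theta)y+w .
\end{equation}

\medskip
\emph{Step 2: conservation of mass.} Since $q$ does not depend on $y$, we can use
\eqref{e:exponents} to write \eqref{e:profile}, in the sense of distributions, as
\[
\alpha q-\mu h+\nabla_y\cdot(Vh)+\theta\,\nabla_w\cdot(wg)=Q(g,g).
\]
Test this against $\chi_L(y)\chi_R(w)$ and let $R\to\infty$. By \eqref{e:g} and Lemma
\ref{l:coeffs}(a), both $g$ and $Q(g,g)$ are integrable on $B_{2L}\times\R^3$. The
collision term therefore disappears by Lemma \ref{l:coeffs}(c). The term with
$\nabla_w$ disappears because $w\cdot\nabla\chi_R$ is uniformly bounded and tends to
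zero pointwise. By \eqref{e:qh}, what remains is
\[
\alpha L^3\norm\chi_{L^1}\int q\dd w
=\mu\iint\chi_Lh\dd w\dd y+\iint h\,V\cdot\nabla\chi_L\dd w\dd y .
\]
For $L\geq1$, the function $V\cdot\nabla\chi_L$ is bounded by $C(1+|w|)$ and vanishes
for $|y|<L$. So the right-hand side converges to $\mu\iint h$ as $L\to\infty$. The
left-hand side is a constant multiple of $L^3$, so it must be zero. This proves both
identities in \eqref{e:mass}.

\medskip
\emph{Step 3: conclusion.} Since $g\geq0$, the negative part of $q(w)$ is at most
$|h(y,w)|$. Integrating over $\R^6$ shows that $q\geq0$ a.e. Suppose that
$g\not\equiv0$, and write $\tau=-t\in(0,1]$.

If $\int q>0$, then \eqref{e:mass} gives $\alpha=0$. Hence $\theta>0$ and $\mu>0$, and
for $r\geq0$ a change of variables gives
\[
\int_{B_R}\int_{|v|\geq r}G\dd v\dd x
\leq|B_R|\int_{|w|\geq r\tau^{-\theta}}q\dd w+\tau^\mu\norm h_{L^1}.
\]
If $q=0$, then $\iint h=\iint g>0$, and \eqref{e:mass} gives $\mu=0$. Hence, for $r\geq0$,
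\[
\int_{|x|\geq r}\int G\dd v\dd x=\int_{|y|\geq r\tau^{-1-\theta}}\int h\dd w\dd y .
\]
In either case, taking $r=0$ verifies hypothesis (i) of Lemma \ref{l:extinction}. For
each $r>0$ the right-hand side tends to zero with $\tau$, and this verifies (ii). The
lemma gives $g=G(-1)\equiv0$, a contradiction. \qed

\begin{proof}[Proof of Theorem \ref{t:hom}]
Step 1 required only that $g$ be smooth and integrable in $w$. So $G$ is again a
non-negative solution. Now $\alpha\leq0$ and $\theta>0$, and
\[
\int_{|v|\geq r}G\dd v=\tau^{-\alpha}\int_{|w|\geq r\tau^{-\theta}}g\dd w .
\]
As in Step 3, Lemma \ref{l:extinction} applies and gives $g\equiv0$.
\end{proof}

\end{document}
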